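\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\im}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\OD}{O_{\mathbb D}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the Edgeworth expansion\\ for the pre-averaging estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Podolskij, Veliyev and Yoshida obtained a second order Edgeworth expansion for the joint law of the pre-averaging estimator of quadratic variation and its variance estimator. It holds uniformly over measurable test functions of polynomial growth. We give a short, self-contained proof of this theorem. The characteristic function is expanded by comparing one pre-averaging block with one step of a Feynman--Kac semigroup. Integration by parts and interpolation then give the result for measurable functions. The proof uses no martingale expansion, stable limit theorem or H\"ormander theorem, and it gives an explicit bound for the remainder.
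\end{abstract}

\section{Introduction}

High frequency prices are commonly modelled as a diffusion observed with noise. The pre-averaging method of \cite{PV,JLMPV} recovers the quadratic variation of the diffusion by smoothing the increments before squaring them. If $\Delta_n$ is the time between observations, the estimation error has order $\Delta_n^{1/4}$ and is asymptotically mixed normal.

Convergence this slow makes the next term in the law of the error important. Podolskij, Veliyev and Yoshida \cite[Theorem 5.6]{PVY} found this term and proved the validity of the expansion, following the treatment of the noise-free case in \cite{PY}. They apply Yoshida's general martingale expansion \cite{Y13}. To verify its hypotheses they need a stochastic expansion with six second order terms, a four-dimensional stable limit theorem, and the computation and estimation of an anticipative random symbol. They also need nondegeneracy of a Malliavin matrix along the path of the martingale. Later work \cite{NY,Y21} extends the method of random symbols to Skorohod integrals. We know of no other proof for the pre-averaging estimator.

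Our aim is to prove the theorem directly. The pre-averaging blocks do not overlap, so the main part of the statistic is an additive functional of a Markov chain. Its characteristic function is therefore given by a power of a single operator. We expand this operator on one block, and a telescoping sum then produces every coefficient of the Edgeworth expansion. The remainder is $O(\Delta_n^{1/2})$ times a polynomial in the frequency. Only $o(\Delta_n^{1/4})$ is required, so we can afford to interpolate this estimate with a bound that decays in the frequency but is not small in $n$. Accuracy and regularity can thus be proved separately. Regularity is easy because the noise moves the estimator and leaves its asymptotic variance fixed.

The techniques have well-known sources. The telescoping sum is the method of Lindeberg and Trotter \cite{Tr}, and Talay and Tubaro \cite{TT} used it twice, as we do, to identify the leading error of the Euler scheme. Localised integration by parts appears in that context in \cite{BT}. The passage from weak estimates to total variation is developed in \cite{BR,BCP}, and Lemma \ref{interp} is a Fourier version of this principle. The smoothing role of the noise, and a Cauchy--Schwarz bound for the Malliavin determinant, are already in \cite{PVY}. The nondegeneracy of the asymptotic variance is obtained there from H\"ormander's condition; we prove it directly. None of the results of these papers is used below. We rely only on It\^o calculus and on the textbook facts (M1)--(M3) of Section \ref{sec:dec}.

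Section \ref{sec:set} defines the model and the estimators, and Section \ref{sec:dec} splits the statistic into three parts. Section \ref{sec:gen} contains two general lemmas. The theorem is stated in Section \ref{sec:main}, and the remaining proofs are in Section \ref{sec:proofs}.

\section{Setting}\label{sec:set}

We work in the model of \cite[Section 5]{PVY}, writing $\sigma,b$ for their $b^{[1]},b^{[2]}$. Let $1/\Delta_n$ be integers tending to infinity. At the times $t_j=j\Delta_n\in[0,1]$ we observe $Y_{t_j}=X_{t_j}+\eps_{t_j}$, where
\[
dX_t=\sigma(X_t)\,dW_t+b(X_t)\,dt,\qquad
\eps_{t_j}=\omega\Delta_n^{-1/2}(B_{t_j}-B_{t_{j-1}}),\quad \omega>0 .
\]
Here $W$ and $B$ are Brownian motions on $[0,1]$ and $[-1,1]$, and $X_0,W,B$ are independent. The law of $X_0$ has compact support $\cK$. The functions $\sigma,b$ are smooth, and their derivatives of all positive orders are bounded.

Fix $\theta>0$ and integers $k_n,\ell_n$ with
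\begin{equation}\label{kn}
k_n\Delta_n^{1/2}=\theta+O(\Delta_n^{1/2}),\qquad \ell_n\Delta_n\to0,\qquad \ell_n\Delta_n^{1/2}\to\infty,
\end{equation}
and let $d_n=\lfloor 1/(k_n\Delta_n)\rfloor$. The first condition is slightly weaker than in \cite{PVY}, where $o$ stands in place of $O$. The weight $g\not\equiv0$ is a continuous nonnegative function on $[0,1]$ with $g(0)=g(1)=0$. It is piecewise $C^1$, and $g'$ is piecewise Lipschitz. Put
\begin{gather*}
\psi_1^n=k_n\sum_{j=0}^{k_n-1}\Big(g\big(\tfrac{j+1}{k_n}\big)-g\big(\tfrac j{k_n}\big)\Big)^2,\qquad
\psi_2^n=\frac1{k_n}\sum_{j=1}^{k_n-1}g\big(\tfrac j{k_n}\big)^2,\\
\psi_1=\int_0^1(g')^2,\quad \psi_2=\int_0^1g^2,\quad \psi_3=\int_0^1g,\quad \psi_4=\int_0^1sg(s)^2ds .
\end{gather*}
For a process $U$ let $\Delta_j^nU=U_{t_j}-U_{t_{j-1}}$ and $\overline U_{t_i}=\sum_{j=1}^{k_n-1}g(j/k_n)\Delta_{i+j}^nU$. The pre-averaging estimator and its variance estimator are
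\[
V_n=\frac1{\psi_2^n}\sum_{i=0}^{d_n-1}\overline Y_{t_{ik_n}}^{\,2}
-\frac{\psi_1^nd_n\Delta_n}{2\psi_2^nk_n}\sum_{j=1}^{1/\Delta_n}(\Delta_j^nY)^2,\qquad
F_n=\frac{2\Delta_n^{-1/2}}{3(\psi_2^n)^2}\sum_{i=0}^{d_n-1}\overline Y_{t_{ik_n}}^{\,4}.
\]
The interval after the last complete block is covered by the spot estimator
\[
\widehat\sigma_n^2=\frac1{\ell_n}\sum_{j=1/\Delta_n-\ell_n+1}^{1/\Delta_n}
\bigg(\frac{\overline Y_{t_{j-k_n}}^{\,2}}{\psi_2^nk_n\Delta_n}-\frac{\psi_1^n}{2\theta^2\psi_2^n}(\Delta_j^nY)^2\bigg).
\]
We study the pair $T_n=(Z_n^\star,F_n)$, where
\[
Z_n^\star=\Delta_n^{-1/4}\Big(V_n+(1-d_nk_n\Delta_n)\widehat\sigma_n^2-\int_0^1\sigma^2(X_t)\,dt\Big).
\]
The asymptotic variance of $Z_n^\star$ is $C=C_1$, where
\[
\kappa=\frac{\omega^2\psi_1}{\theta^2\psi_2}>0,\qquad q=\sigma^2+\kappa,\qquad a=2\theta q^2,\qquad C_t=\int_0^ta(X_s)\,ds .
\]
We write $Lf=\frac12\sigma^2f''+bf'$ and $\nabla f=\sigma f'$. Throughout, $n$ is large, and $\lesssim$ hides a constant that does not depend on $n$.

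\section{Stochastic decomposition of $Z_n^\star$}\label{sec:dec}

We drop the index from $\Delta_n,k_n,d_n,\ell_n$ and set
\[
r=\Delta^{1/4},\quad \theta_n=k\Delta^{1/2},\quad \delta=k\Delta=\theta_nr^2,\quad
\kappa_n=\frac{\omega^2\psi_1^n}{\theta_n^2\psi_2^n},\quad q_n=\sigma^2+\kappa_n .
\]
The blocks have length $\delta$ and start at the points of $\T=\{0,\delta,\dots,(d-1)\delta\}$. Let $G_s=g(j/k)/\sqrt{\psi_2^n}$ for $s\in(t_{j-1},t_j]$, $1\le j\le k$. For a grid point $t\le1-\delta$,
\[
\eta_t:=\frac{\overline Y_t}{\sqrt{\psi_2^n\delta}}=\delta^{-1/2}\int_t^{t+\delta}G_{s-t}\,dX_s+e_t,
\qquad e_t:=\frac{\overline\eps_t}{\sqrt{\psi_2^n\delta}} .
\]
The variable $e_t$ involves only the errors at times in $[t,t+\delta)$. Hence $(e_t)_{t\in\T}$ are i.i.d.\ $N(0,\kappa_n)$ and independent of $X$. The Riemann sums built from $g$ and $g'$ have error $O(1/k)=O(\delta)$. Thus $\theta_n-\theta$ and $\kappa_n-\kappa$ are $O(\delta)$, and with $\alpha=\psi_3^2/\psi_2$ and $\beta=\psi_4/\psi_2-1/2$,
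\begin{equation}\label{G}
\begin{gathered}
\int_0^\delta(G_s^2-1)\,ds=0,\qquad \Big(\int_0^\delta G_s\,ds\Big)^2=\alpha\delta^2+O(\delta^3),\\
\int_0^\delta s(G_s^2-1)\,ds=\beta\delta^2+O(\delta^3).
\end{gathered}
\end{equation}
Let $\widehat\omega_n^2=\frac\Delta2\sum_{j=1}^{1/\Delta}(\Delta_j^nY)^2$. Rearranging the definitions gives the exact identities
\begin{equation}\label{dec}
Z_n^\star=S_n+rN_n+r\rho_n,\qquad F_n=\tfrac23\theta_n\delta\sum_{t\in\T}\eta_t^4,
\end{equation}
where
\begin{gather*}
S_n=r^{-1}\Big(\delta\sum_{t\in\T}\eta_t^2-\int_0^{d\delta}q_n(X_s)\,ds\Big),\\
N_n=r^{-2}d\delta\kappa_n\Big(1-\frac{\widehat\omega_n^2}{\omega^2}\Big),\qquad
\rho_n=r^{-2}\int_{d\delta}^1\big(\widehat\sigma_n^2-\sigma^2(X_s)\big)\,ds .
\end{gather*}

To bound these terms we use the Malliavin derivative $D$ with respect to $(W,B)$ and its adjoint $D^*$, treating $X_0$ as a parameter. We write $D^B$ for the $B$-component of $D$, and $D_t$ for the $W$-component at time $t$. The norm and inner product of the underlying Hilbert space are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_p$ is the norm of $L^p(\p)$. For a family of scalar or Hilbert valued variables, $H=\OD(c)$ means that each Sobolev norm $\|H/c\|_{j,p}$, $j\ge0$, $1<p<\infty$, is bounded uniformly in $n$ and in all time indices. The following facts are standard; see \cite[Chapters 1 and 2]{N} and \cite[Chapter 4]{K}.

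\begin{description}
\item[(M1)] Orders $\OD$ multiply under products and are preserved by $D$ and $D^*$. Let $H=\OD(1)$. Then $f(H)=\OD(1)$ if $f$ and all its derivatives have polynomial growth, and $1/H=\OD(1)$ if $1/H$ is bounded in every $L^p$. On a fixed Wiener chaos, all Sobolev norms are equivalent to the $L^2$ norm.
\item[(M2)] $D^*$ extends the It\^o integral, and $D^*(HU)=HD^*U-\langle DH,U\rangle$. Also $DH=0$ almost surely on $\{H=0\}$.
\item[(M3)] The equation for $X$ has a smooth flow $X_s^{t,x}$. For each $j\ge0$, the moments of $\partial_x^jX_s^{t,x}$ grow at most polynomially in $x$, uniformly in $t\le s\le1$, and $\partial_x^jX_s^{t,x}|_{x=X_t}=\OD(1)$. For $t\le s$ we have $D_tX_s=\sigma(X_t)J_s/J_t$, where $J_s=\partial_xX_s^{0,x}|_{x=X_0}$ solves $dJ=\sigma'(X)J\,dW+b'(X)J\,dt$, $J_0=1$.
\end{description}
In particular, the It\^o integral of an $\OD(c)$ integrand over an interval of length $t$ is $\OD(c\sqrt t)$. By It\^o's formula, $f(X_t)-f(X_s)=\OD(|t-s|^{1/2})$ for $f$ as in (M1).

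\begin{proposition}\label{bounds}
\textup{(a)} $S_n$, $N_n$ and $\rho_n$ are $\OD(1)$. Moreover,
\[
F_n=C+\OD(r),\qquad \|D^BS_n\|^2=4\theta\kappa\int_0^1q(X_t)\,dt+\OD(r).
\]
\textup{(b)} $\big\|\E[N_n\mid S_n,F_n]\big\|_2\lesssim r$.

\smallskip\noindent
\textup{(c)} $\|\rho_n\|_2\lesssim(k/\ell)^{1/2}+(\ell\Delta)^{1/2}$, which tends to $0$.
\end{proposition}

The proof is in Section \ref{pf:bounds}.

\section{From Fourier transforms to measurable functions}\label{sec:gen}

Let $\cS$ be the Schwartz space and $\widehat f(\xi)=\int e^{\im\xi\cdot y}f(y)\,dy$. A sequence is bounded in $\cS$ if each Schwartz seminorm is bounded along it. The Fourier transform and its inverse preserve this property. The first lemma is Malliavin's integration by parts in localised form.

\begin{lemma}\label{ibp}
Let the vector $T=(T^1,\dots,T^m)$, the scalar $H$ and the Hilbert valued variables $U^1,\dots,U^m$ depend on $n$ and be $\OD(1)$. Suppose that $\langle DT^l,U^j\rangle=1_{\{j=l\}}$ on $\{H\ne0\}$. Then the signed measures $\E[H;\,T\in dy]$ have densities that are bounded in $\cS$.
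\end{lemma}

\begin{proof}
By the chain rule and duality,
\[
\im\xi_j\,\E[He^{\im\xi\cdot T}]=\E\langle De^{\im\xi\cdot T},HU^j\rangle=\E[D^*(HU^j)e^{\im\xi\cdot T}].
\]
Also $\partial_{\xi_j}\E[He^{\im\xi\cdot T}]=\im\E[T^jHe^{\im\xi\cdot T}]$. By (M1) and (M2), the new weights $D^*(HU^j)$ and $T^jH$ are $\OD(1)$ and vanish on $\{H=0\}$. Both identities can therefore be iterated, so the Fourier transforms $\E[He^{\im\xi\cdot T}]$ are bounded in $\cS$.
\end{proof}

\begin{lemma}\label{interp}
Let $(f_n)$ be bounded in $\cS$, and suppose that $|\widehat f_n(\xi)|\le c_n(1+|\xi|)^M$ for a fixed $M$. Then, for all $\gamma>0$ and $\nu\in(0,1)$,
\[
\int(1+|y|)^\gamma|f_n(y)|\,dy\lesssim c_n^{\nu}.
\]
\end{lemma}

\begin{proof}
Let $s=\sqrt\nu$. By Fourier inversion,
\[
\sup|f_n|\le c_n^s\int(1+|\xi|)^{Ms}|\widehat f_n(\xi)|^{1-s}d\xi\lesssim c_n^s .
\]
Hence $\int(1+|y|)^\gamma|f_n|\le(\sup|f_n|)^s\int(1+|y|)^\gamma|f_n|^{1-s}\lesssim c_n^{s^2}$.
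\end{proof}

\section{Main result: expansion for the pre-averaging estimator}\label{sec:main}

\subsection{Assumptions}

Besides the smoothness required in Section \ref{sec:set}, we assume the nondegeneracy condition of \cite{PVY}.
\begin{description}
\item[{[V]}] For every $x\in\cK$ we have $\sigma(x)\ne0$ and $\sum_{j\ge1}|a^{(j)}(x)|>0$.
\end{description}
In \cite{PVY} the second requirement is written with $X_0$ in place of $x$, and it is used at every point of $\cK$; see Section 8.3 there.

\subsection{The coefficients and the characteristic function}

Define the functions
\begin{gather*}
m_0=\theta\big(\alpha(b^2+\sigma^2b')+\beta L(\sigma^2)\big),\\
m_1=\theta\big(2\alpha b\sigma+(\alpha+2\beta)\sigma^2\sigma'\big),\qquad m_2=\theta\alpha\sigma^2 .
\end{gather*}
Let $C^t(x)=\int_t^1a(X_s^{t,x})\,ds$, so that $C=C_t+C^t(X_t)$. By (M3) and the chain rule,
\begin{equation}\label{DC}
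D_tC=(\nabla C^t)(X_t),\qquad D_tD_tC:=\lim_{s\uparrow t}D_sD_tC=(\nabla^2C^t)(X_t).
\end{equation}
In our notation, the coefficients of \cite[Section 5.3]{PVY} are
\begin{gather*}
\cH_1(z)=\frac{4\theta^2z}{3C}\int_0^1q^3(X_t)\,dt,\qquad \cH_3(z)=6\cH_1(z),\\
\cH_2=\int_0^1m_0(X_t)\,dt+\int_0^1m_1(X_t)\,dW_t,\\
\cH_4=\int_0^1m_2(X_t)(D_tC)^2dt,\qquad \cH_5=\int_0^1m_2(X_t)D_tD_tC\,dt .
\end{gather*}
(For the comparison, note that $b^{[j.1]}=\nabla b^{[j]}$, $b^{[j.2]}=Lb^{[j]}$ and $2\theta c=a$ there.) For $\xi=(u,v)\in\R^2$ put
\begin{gather*}
\lambda=-\tfrac12u^2+\im v,\qquad \mu=\theta^2\big(8\im v-\tfrac43u^2\big),\\
\Theta=\mu\int_0^1q^3(X_t)\,dt+\cH_2+\lambda^2\cH_4+\lambda\cH_5 .
\end{gather*}

\begin{proposition}\label{cf}
There is an $M$ such that, uniformly in $\xi\in\R^2$,
\[
\Big|\E\big[e^{\im uS_n+\im vF_n}\big]-\E\big[e^{\lambda C}(1+\im ur\Theta)\big]\Big|\lesssim r^2(1+|\xi|)^M .
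\]
\end{proposition}

The proof is in Section \ref{pf:cf}. It does not use [V].

\subsection{The expansion of the joint density}

Let $\phi(\cdot\,;0,x)$ be the density of $N(0,x)$ and $p^C$ the density of $C$. For a random variable $H$, possibly depending on $z$, write
\[
[H](z,x)=\phi(z;0,x)\,p^C(x)\,\E[H(z)\mid C=x].
\]
With $\Lambda=\frac12\partial_z^2-\partial_x$, the Edgeworth density is
\begin{equation}\label{pn}
p_n=[1]+r\Big(\partial_z^2[\cH_1]-\partial_z[\cH_2]-\partial_x[\cH_3]-\partial_z\Lambda^2[\cH_4]-\partial_z\Lambda[\cH_5]\Big).
\end{equation}
Multiplying out $\Lambda$ and $\Lambda^2$ gives the eight terms listed in \cite[Section 5.4]{PVY}.

\begin{proposition}\label{reg}
Assume \textup{[V]}.

\smallskip\noindent
\textup{(a)} The functions $p_n$ are well defined and bounded in $\cS$, and
\[
\widehat p_n(\xi)=\E[e^{\lambda C}(1+\im ur\Theta)].
\]
\textup{(b)} There are random variables $\chi_n\in[0,1]$ such that $\p(\chi_n\ne1)=O(r^p)$ for every $p$, and such that, whenever $H_n=\OD(1)$, the measures $\E[\chi_nH_n;\,T_n\in dy]$ have densities bounded in $\cS$.
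\end{proposition}

The proof is in Section \ref{pf:reg}. Let $\mathcal E(K,\gamma)$ be the set of measurable $h:\R^2\to\R$ with $|h(z,x)|\le K(1+|z|+|x|)^\gamma$. The first assertion below is \cite[Theorem 5.6]{PVY}.

\begin{theorem}\label{main}
Assume \textup{[V]} and let $K,\gamma>0$. Then
\[
\sup_{h\in\mathcal E(K,\gamma)}\Big|\E[h(Z_n^\star,F_n)]-\int h(z,x)p_n(z,x)\,dz\,dx\Big|=o(\Delta_n^{1/4}).
\]
More precisely, the left side is $O\big(\Delta_n^{\nu/2}+\Delta_n^{1/4}\|\rho_n\|_2^{\nu}\big)$ for every $\nu\in(0,1)$.
\end{theorem}

The proof is in Section \ref{pf:main}.

\begin{remark}
If $\ell_n$ has order $\Delta_n^{-3/4}$, Proposition \ref{bounds}(c) shows that the error is $O(\Delta_n^c)$ for every $c<3/8$. If $d_nk_n\Delta_n=1$, then $\rho_n=0$ and every $c<1/2$ is allowed. Test functions of $z/\sqrt x$ give the expansion of the studentized statistic, as in \cite[Corollary 5.7]{PVY}.
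\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition \ref{bounds}}\label{pf:bounds}

\emph{The terms $S_n$ and $F_n$.} Let $w_t=\delta^{-1/2}\int_t^{t+\delta}G_{s-t}\,dW_s\sim N(0,1)$ and $\eta_t^\circ=\sigma(X_t)w_t+e_t$. Then $\eta_t^\circ=\OD(1)$ and
\begin{equation}\label{freeze}
\eta_t-\eta_t^\circ=\delta^{-1/2}\int_t^{t+\delta}G_{s-t}\big\{(\sigma(X_s)-\sigma(X_t))\,dW_s+b(X_s)\,ds\big\}=\OD(r).
\end{equation}
Put $U_t=\sigma(X_t)Dw_t+De_t$. Since $DX_t$ is orthogonal to $Dw_t$ and $De_t$, we have $D^*U_t=\eta_t^\circ$ and $\langle D\eta_t^\circ,U_t\rangle=q_n(X_t)$. By (M2),
\begin{align*}
(\eta_t^\circ)^2-q_n(X_t)&=D^*(\eta_t^\circ U_t),\\
(\eta_t^\circ)^4-3q_n^2(X_t)&=D^*\big(\{(\eta_t^\circ)^3+3q_n(X_t)\eta_t^\circ\}U_t\big).
\end{align*}
The deterministic vectors $Dw_t,De_t$, $t\in\T$, are pairwise orthogonal. By Pythagoras' theorem and (M1), the sum of either right side over $t\in\T$ is therefore $\OD(\sqrt d)$. Multiply by $\delta$, use \eqref{freeze}, and replace the Riemann sums by integrals. This gives
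\[
\delta\sum_{t\in\T}\eta_t^2=\int_0^1q(X_t)\,dt+\OD(r),\qquad
\delta\sum_{t\in\T}\eta_t^4=3\int_0^1q^2(X_t)\,dt+\OD(r).
\]
Hence $S_n=\OD(1)$ and $F_n=C+\OD(r)$. Also $D^BS_n=2r^{-1}\delta\sum_{\T}\eta_tDe_t$. So $\|D^BS_n\|^2=4\theta_n\kappa_n\delta\sum_\T\eta_t^2$, which has the stated form.

\medskip\noindent
\emph{The term $N_n$.} Let $\eps$ be the vector of all errors, and write $\frac\Delta2\sum_j(\Delta_j^n\eps)^2=\eps^\top A\eps$. The symmetric matrix $A$ has trace $1$ and operator norm at most $2\Delta$. The centred form $\mathcal Q(A)=\eps^\top A\eps-\omega^2\operatorname{tr}A$ lies in the second chaos, and its $L^2$ norm is $\sqrt2\,\omega^2$ times the Hilbert--Schmidt norm of $A$. Thus $\mathcal Q(A)=\OD(\Delta^{1/2})$. Now
\[
\widehat\omega_n^2-\omega^2=\mathcal Q(A)+\Delta\sum_j\Delta_j^nX\,\Delta_j^n\eps+\frac\Delta2\sum_j(\Delta_j^nX)^2 .
\]
The last two terms are $\OD(\Delta^{1/2})$ and $\OD(\Delta)$ by the triangle inequality. Hence $N_n=\OD(1)$.

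For (b), note that both of these terms are $O(\Delta)$ in $L^2$, because the products $\Delta_j^nX\,\Delta_j^n\eps$ are orthogonal at lags greater than one. The pair $(S_n,F_n)$ is a function of $X$ and $(e_t)_{t\in\T}$, hence of $X$ and $\Pi\eps$ for an orthogonal projection $\Pi$ of rank $d$. As $\eps-\Pi\eps$ is independent of $(X,\Pi\eps)$,
\[
\E[\mathcal Q(A)\mid X,\Pi\eps]=\mathcal Q(\Pi A\Pi),\qquad \|\mathcal Q(\Pi A\Pi)\|_2\lesssim\Delta\sqrt d\lesssim r^3 .
\]
Dividing by $r^2$ proves (b).

\medskip\noindent
\emph{The term $\rho_n$.} Each summand in $\widehat\sigma_n^2$ is $\OD(1)$, and $1-d\delta<\delta$. So $\rho_n=\OD(1)$. By \eqref{freeze}, the $j$th summand equals
\[
\sigma^2(X_1)+\big\{(\eta_{t_{j-k}}^\circ)^2-q_n(X_{t_{j-k}})\big\}-\frac{\kappa}{2\omega^2}\big\{(\Delta_j^n\eps)^2-2\omega^2\big\}
\]
up to an $L^2$ error $O((\ell\Delta)^{1/2})$. Each of the two sequences in braces is bounded in $L^2$ and orthogonal at lags greater than $k$. Their averages over $\ell$ indices are thus $O((k/\ell)^{1/2})$ in $L^2$. Since $\|\sigma^2(X_s)-\sigma^2(X_1)\|_2\lesssim r$ for $s\ge d\delta$, (c) follows. \qed

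\subsection{Proof of Proposition \ref{cf}}\label{pf:cf}

We first let $X$ start at an arbitrary point $x\in\R$, with expectation $\E_x$. Functions and random variables may depend on $\xi$, $n$ and time parameters. Write $R=O_*(c)$ if for every $p$ there is an $M$ with
\[
\|R\|_p\le Mc\,(1+|x|+|\xi|)^M
\]
for all $x$ and all values of the parameters. Call a smooth function $f$ \emph{tame} if $f^{(j)}(x)=O_*(1)$ for each $j\ge0$.

On the first block, let $\eta=\eta_0$ and
\[
\zeta=\eta^2-\delta^{-1}\int_0^\delta q_n(X_s)\,ds,\qquad
\Xi=\im u\theta_nr\zeta+\tfrac23\im v\theta_n\delta\eta^4 .
\]
Define the operators
\begin{gather*}
Qf(x)=\E_x[e^{\Xi}f(X_\delta)],\qquad P_tf(x)=\E_x[e^{\lambda C_t}f(X_t)],\\
\cA f=\im u\big\{(\mu q^3+m_0)f+m_1\nabla f+m_2\nabla^2f\big\}.
\end{gather*}
Since $r^{-1}\delta=\theta_nr$, the variable $\im uS_n+\im vF_n$ is the sum of the copies of $\Xi$ on the $d$ blocks. By the Markov property, $(P_t)$ is a semigroup and
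\begin{equation}\label{markov}
\E\big[e^{\im uS_n+\im vF_n}\big]=\E[Q^d1(X_0)].
\end{equation}

We have $|e^\Xi|=1$ and $|e^{\lambda C_t}|\le1$. This has three consequences, uniformly in $j\le d$ and $s,t\le1$.
\begin{enumerate}
\item[(i)] $Q^j$ and $P_t$ preserve bounds $O_*(c)$. Indeed $|Q^jf(x)|\le\E_x|f(X_{j\delta})|$, and similarly for $P_t$.
\item[(ii)] If $f$ is tame, so is $P_tf$, by (M3) and differentiation under the expectation. Clearly $\cA f$ is tame too.
\item[(iii)] If $f$ is tame, so is $(P_tf-P_sf)/(t-s)$. Indeed, It\^o's formula gives $P_tf-P_sf=\int_s^tP_y(Lf+\lambda af)\,dy$.
\end{enumerate}

\begin{lemma}\label{step}
If $f$ is tame, then $Qf=P_\delta f+r\delta\,\cA f+O_*(\delta^2)$.
\end{lemma}

\begin{proof}
The exponents $\Xi=O_*(r)$ and $\lambda C_\delta=O_*(\delta)$ have nonpositive real parts, and $\theta_nr^2=\delta$. So Taylor's formula gives
\begin{equation}\label{taylor}
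e^\Xi-e^{\lambda C_\delta}=\im u\theta_nr\zeta+\delta\,\Xi_2+\im u\,r\delta\,\Xi_3+O_*(\delta^2),
\end{equation}
where
\[
\Xi_2=\theta_n\big(-\tfrac12u^2\zeta^2+\tfrac23\im v\eta^4\big)-\lambda C_\delta/\delta,\qquad
\Xi_3=\theta_n^2\big(-\tfrac16u^2\zeta^3+\tfrac23\im v\zeta\eta^4\big).
\]
We multiply by $f(X_\delta)$ and take expectations term by term.

\medskip\noindent
\emph{The terms $\Xi_2$ and $\Xi_3$.} Here we use the symmetry $(W,B)\mapsto(-W,-B)$. Say that $R$ has \emph{principal part} $R^0$ if
\[
R=R^0+rR^1+O_*(\delta),
\]
where $R^0$ is even under this symmetry, $R^1$ is odd, and both are $O_*(1)$. Then $\E_xR=\E_xR^0+O_*(\delta)$. Principal parts add and multiply.

By It\^o's formula, $f(X_s)=f(x)+\nabla f(x)W_s+O_*(\delta)$ for $s\le\delta$ and any tame $f$. So $f(X_\delta)$ and $\delta^{-1}\int_0^\delta f(X_s)\,ds$ have principal part $f(x)$. The same expansion, inserted in \eqref{freeze}, gives
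\[
\eta=\eta_0^\circ+\delta^{-1/2}\int_0^\delta G_s\big\{\nabla\sigma(x)W_s\,dW_s+b(x)\,ds\big\}+O_*(\delta).
\]
The first term is odd and equals $q_n(x)^{1/2}\cN$ with $\cN$ standard normal. The second is even and $O_*(r)$. Hence $\eta^2$ and $\zeta$ have principal parts $q_n(x)\cN^2$ and $q_n(x)(\cN^2-1)$. The moments
\[
\E(\cN^2-1)^2=2,\quad \E\cN^4=3,\quad \E(\cN^2-1)^3=8,\quad \E[(\cN^2-1)\cN^4]=12
\]
now yield
\begin{equation}\label{even}
\begin{split}
\E_x[\Xi_2f(X_\delta)]&=\lambda(2\theta_nq_n^2-a)f(x)+O_*(\delta)=O_*(\delta),\\
\E_x[\Xi_3f(X_\delta)]&=\mu q^3f(x)+O_*(\delta).
\end{split}
\end{equation}

\medskip\noindent
\emph{The linear term.} For $t\le\delta$ let
\[
I_t=\int_0^tG_s\,dX_s=O_*(\delta^{1/2}),\qquad R_t=I_t^2-\int_0^t\sigma^2(X_s)\,ds=O_*(\delta).
\]
Integrating out $e_0$ gives $\delta\,\E_x[\zeta f(X_\delta)]=\E_x[R_\delta f(X_\delta)]$. Put $\Gamma f=bf+\sigma^2f'$. For every tame $f$, It\^o's product rule gives
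\begin{align}
\E_x[I_tf(X_t)]&=\int_0^t\E_x\big[I_sLf+G_s\Gamma f\big]\,ds\notag\\
&=\Gamma f(x)\int_0^tG_s\,ds+O_*(\delta^{3/2}),\label{ito1}\\
\E_x[R_tf(X_t)]&=\int_0^t\E_x\big[R_sLf+2G_sI_s\Gamma f+(G_s^2-1)\sigma^2f\big]\,ds\label{ito2}\\
&=\sigma^2f(x)\int_0^t(G_s^2-1)\,ds+O_*(\delta^{3/2}),\label{ito3}
\end{align}
where the functions in the integrands are evaluated at $X_s$. Take $t=\delta$ in \eqref{ito2}. In its three terms insert, respectively, \eqref{ito3} for $Lf$, \eqref{ito1} for $\Gamma f$, and
\[
\E_x[\sigma^2f(X_s)]=\sigma^2f(x)+sL(\sigma^2f)(x)+O_*(\delta^2).
\]
By \eqref{G} the result is
\[
\E_x[R_\delta f(X_\delta)]=\delta^2\big\{-\beta\sigma^2Lf+\alpha\Gamma^2f+\beta L(\sigma^2f)\big\}(x)+O_*(\delta^{5/2}).
\]
Direct differentiation shows that
\begin{align*}
\Gamma^2f&=(b^2+\sigma^2b')f+(2b\sigma+\sigma^2\sigma')\nabla f+\sigma^2\nabla^2f,\\
L(\sigma^2f)-\sigma^2Lf&=L(\sigma^2)f+2\sigma^2\sigma'\nabla f .
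\end{align*}
Therefore
\[
\theta_n\E_x[\zeta f(X_\delta)]=\delta\,(m_0f+m_1\nabla f+m_2\nabla^2f)(x)+O_*(\delta^{3/2}).
\]
Together with \eqref{taylor} and \eqref{even}, this proves the lemma.
\end{proof}

For tame $f$ and $j\le d$, the lemma and (i), (ii) give
\begin{equation}\label{tele}
\begin{split}
Q^jf-P_{j\delta}f&=\sum_{i<j}Q^i(Q-P_\delta)P_{(j-1-i)\delta}f\\
&=r\delta\sum_{i<j}Q^i\cA P_{(j-1-i)\delta}f+O_*(\delta).
\end{split}
\end{equation}
In particular, $Q^jf=P_{j\delta}f+O_*(r)$ for every tame $f$. Applying this to the tame functions $\cA P_{(j-1-i)\delta}f$, we may replace $Q^i$ by $P_{i\delta}$ in the last line of \eqref{tele}, at a total cost $O_*(r^2)$. Now take $j=d$ and $f=1$. By (iii) we may replace $P_{d\delta}1$ by $P_11$, and the Riemann sum by an integral, at a cost $O_*(\delta)$. Thus
\begin{equation}\label{duhamel}
Q^d1=P_11+r\int_0^1P_t\cA P_{1-t}1\,dt+O_*(r^2).
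\end{equation}

It remains to evaluate \eqref{duhamel} at the bounded variable $X_0$ and take expectations. The first term gives $\E e^{\lambda C}$. Next, $P_{1-t}1(x)=\E e^{\lambda C^t(x)}$, and the random function $C^t$ is independent of $(X_s)_{s\le t}$. So, for tame $m$,
\[
\E\big[P_t(m\nabla^jP_{1-t}1)(X_0)\big]=\E\big[m(X_t)\,e^{\lambda C_t}(\nabla^je^{\lambda C^t})(X_t)\big].
\]
By \eqref{DC}, the factor after $m(X_t)$ equals
\[
e^{\lambda C},\qquad D_te^{\lambda C},\qquad \big(\lambda^2(D_tC)^2+\lambda D_tD_tC\big)e^{\lambda C}
\]
for $j=0,1,2$, respectively. By duality,
\[
\E\int_0^1m_1(X_t)D_te^{\lambda C}dt=\E\Big[e^{\lambda C}\int_0^1m_1(X_t)\,dW_t\Big].
\]
Hence the integral in \eqref{duhamel} has expectation $\im u\,\E[e^{\lambda C}\Theta]$. In view of \eqref{markov}, the proposition is proved. \qed

\subsection{Nondegeneracy of $C$}

\begin{lemma}\label{nondeg}
Under \textup{[V]}, $1/\|DC\|$ belongs to every $L^p$, $p<\infty$.
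\end{lemma}

\begin{proof}
Below, $\tau>0$ is small and $c$ denotes positive constants independent of $\tau$. By compactness there is an $m$ with $\sum_{j=1}^m|a^{(j)}|\ge c$ on $\cK$. For $x\in\cK$ and $y\in[0,1]$, Taylor's formula writes $a'(x\pm\tau y)$ as a polynomial in $y$ of degree less than $m$, plus $O(\tau^m)$. Some coefficient of this polynomial has modulus at least $c\tau^{m-1}$. All norms on such polynomials are equivalent, so for either sign
\begin{equation}\label{type}
\max_{0\le y\le1}|a'(x\pm\tau y)|\ge2\tau^m,\qquad x\in\cK .
\end{equation}

Consider the events
\begin{align*}
\Omega_1&=\big\{|X_t-X_s|+|J_t-J_s|\le|t-s|^{1/3}\text{ for all }s,t\le2\tau\big\},\\
\Omega_2&=\big\{\max\nolimits_{t\le\tau}|X_t-X_0|\ge\tau\big\}.
\end{align*}
Both have probability $1-O(\tau^p)$ for every $p$. For $\Omega_1$, this holds because the $\frac25$-H\"older constants of $X$ and $J$ have all moments, by Kolmogorov's criterion. Outside $\Omega_2$, It\^o's formula for $(X_\tau-X_0)^2$ gives
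\[
c\tau\le\int_0^\tau\sigma^2(X_t)\,dt\le\tau^2+2\Big|\int_0^\tau(X_t-X_0)1_{\{|X_t-X_0|\le\tau\}}\,dX_t\Big| .
\]
The last integral is $O(\tau^{3/2})$ in every $L^p$, so Markov's inequality applies.

Now work on $\Omega_1\cap\Omega_2$. By time $\tau$ the path covers $[X_0,X_0+\tau]$ or $[X_0-\tau,X_0]$. By \eqref{type}, $|a'(X_{t_*})|\ge2\tau^m$ for some $t_*\le\tau$. On the interval $\mathcal I=[t_*,t_*+\tau^{3m+3}]$ the path moves by at most $\tau^{m+1}$. Hence
\[
|a'(X_t)|\ge\tau^m,\qquad \sigma^2(X_t)\ge c,\qquad \tfrac12\le J_t\le2,\qquad t\in\mathcal I .
\]
By (M3), $D_tC=\sigma(X_t)J_t^{-1}\Psi_t$ with $\Psi_t=\int_t^1a'(X_s)J_s\,ds$. The function $\Psi$ is $C^1$, and $|\Psi'|\ge\tau^m/2$ on $\mathcal I$. So $|\Psi_t|\ge\tau^m|t-t'|/2$ on $\mathcal I$, where $t'$ minimises $|\Psi|$ on $\mathcal I$. It follows that
\[
\|DC\|^2\ge c\int_{\mathcal I}\Psi_t^2\,dt\ge c\,\tau^{2m}|\mathcal I|^3=c\,\tau^{11m+9}.
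\]
Thus $\p(\|DC\|^2<c\tau^{11m+9})=O(\tau^p)$ for every $p$, which proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{reg}}\label{pf:reg}

(a) Let $H=\OD(1)$. By Lemma \ref{nondeg} we may apply Lemma \ref{ibp} with $T=C$ and $U^1=DC/\|DC\|^2$. It shows that $p^C$ exists and that $p^C(x)\E[H\mid C=x]$ has a version in $\cS(\R)$. This function vanishes for $x<2\theta\kappa^2$, so $[H]$ and $[zH]$ belong to $\cS(\R^2)$. Their Fourier transforms are $\E[He^{\lambda C}]$ and $\im u\,\E[CHe^{\lambda C}]$.

By (M1)--(M3) and \eqref{DC}, the variables $\cH_1(1),\cH_2,\cH_3(1),\cH_4,\cH_5$ are $\OD(1)$. Under the Fourier transform, $-\partial_z$, $-\partial_x$ and $\Lambda$ become multiplication by $\im u$, $\im v$ and $\lambda$. Now (a) follows from \eqref{pn}.

\medskip\noindent
(b) Let $\Sigma_n=(\langle DT_n^j,DT_n^l\rangle)_{j,l}$. Proposition \ref{bounds}(a) shows that $T_n=(S_n,C)+\OD(r)$. Since $D^BC=0$, the Cauchy--Schwarz inequality for the $W$-components gives
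\begin{align*}
\det\Sigma_n&=\|DS_n\|^2\|DC\|^2-\langle DS_n,DC\rangle^2+\OD(r)\\
&\ge\|D^BS_n\|^2\|DC\|^2+\OD(r).
\end{align*}
Put $\Upsilon=4\theta\kappa^2\|DC\|^2$, so that $1/\Upsilon=\OD(1)$ by Lemma \ref{nondeg}. By Proposition \ref{bounds}(a) and $q\ge\kappa$, there is an $R_n=\OD(1)$ with
\[
\det\Sigma_n\ge\Upsilon(1+rR_n).
\]
Choose a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and $0$ outside $[-\frac12,\frac12]$. Set $\chi_n=\chi(rR_n)$. Then $\chi_n=\OD(1)$, and $\p(\chi_n\ne1)=O(r^p)$ by Markov's inequality.

Choose also a smooth $\varphi$, bounded with all its derivatives, such that $\varphi(y)=1/y$ for $y\ge\frac12$. The matrix $\Upsilon^{-1}\varphi(\det\Sigma_n/\Upsilon)\operatorname{adj}\Sigma_n$ is $\OD(1)$ and equals $\Sigma_n^{-1}$ on $\{\chi_n\ne0\}$. Let $(U^1,U^2)$ be this matrix applied to $(DT_n^1,DT_n^2)$. Then Lemma \ref{ibp} applies with $T=T_n$ and $H=\chi_nH_n$. \qed

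\subsection{Proof of Theorem \ref{main}}\label{pf:main}

Let $f_n$ and $\tilde f_n$ be the densities of $\E[\chi_n;\,T_n\in dy]$ and $\E[\chi_n\rho_n;\,T_n\in dy]$. By Propositions \ref{bounds}(a) and \ref{reg}, the sequences $f_n$, $\tilde f_n$ and $p_n$ are bounded in $\cS$. Since $T_n$ is bounded in every $L^p$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cut}
\sup_{h\in\mathcal E(K,\gamma)}\Big|\E[h(T_n)]-\int hf_n\Big|\lesssim\p(\chi_n\ne1)^{1/2}\lesssim r^2 .
\end{equation}

The Fourier transform of $f_n+r\partial_z\tilde f_n$ is $\E[\chi_n(1-\im ur\rho_n)e^{\im\xi\cdot T_n}]$. Removing $\chi_n$ changes it by $O(r^2(1+|u|))$. By \eqref{dec} and the inequality $|e^{\im y}-1-\im y|\le y^2/2$,
\[
\big|(1-\im ur\rho_n)e^{\im\xi\cdot T_n}-(1+\im urN_n)e^{\im uS_n+\im vF_n}\big|\le\tfrac12u^2r^2(\rho_n^2+N_n^2).
\]
By Proposition \ref{bounds}(b), $\im urN_ne^{\im uS_n+\im vF_n}$ has expectation $O(|u|r^2)$. Propositions \ref{cf} and \ref{reg}(a) therefore give, for some $M$,
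\[
\big|(f_n+r\partial_z\tilde f_n-p_n)^\wedge(\xi)\big|\lesssim r^2(1+|\xi|)^M .
\]
We also have the trivial bound $|(\partial_z\tilde f_n)^\wedge(\xi)|\le|u|\,\|\rho_n\|_2$. Applying Lemma \ref{interp} to both sequences, we obtain
\[
\int(1+|y|)^\gamma|f_n(y)-p_n(y)|\,dy\lesssim r^{2\nu}+r\|\rho_n\|_2^\nu .
\]
Together with \eqref{cut}, this is the second assertion of the theorem. The first follows by taking $\nu>1/2$, since $\|\rho_n\|_2\to0$ by Proposition \ref{bounds}(c). \qed

\end{document}
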